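# On quantum bath correlators and spectral densities from classical trajectories beyond shifted harmonic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine how a quantum spectral density can be obtained from classical ground state trajectories when the two potential surfaces are not shifted parabolas, so that the Harmonic prefactor is no longer exact. We first show that no *a posteriori* treatment of classical energy gap traces can succeed in general. We then move the quantum correction from the spectrum to the trajectories: a few real trajectories are generated with prescribed cross-correlations, and their gap correlators are summed with fixed complex weights. For a harmonic ground state, $d+2$ gap traces give the exact complex correlator for any gap of polynomial degree $d$, at any temperature and for any number of modes. Other gaps come with a computable error bound. The noise amplification is optimal, up to a factor independent of $d$, among schemes built from pairs of thermal geometries. When both surfaces are anharmonic and the motion is damped, four traces reproduce the quantum correlator through third order in the anharmonicity, whereas the Harmonic prefactor fails at second order. Only ground state forces and single-point excitation energies are required.

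## I. Introduction

Open quantum system models of exciton dynamics take as input a bath correlation function or a spectral density. For systems as large as a photosynthetic complex, this input usually comes from mixed quantum-classical (QM/MM) simulations. The nuclei move classically on the ground state surface, and the electronic energy gap is computed along the trajectory. The spectrum of the gap fluctuations is then multiplied by one of several quantum correction factors [1,2].

Valleau, Eisfeld and Aspuru-Guzik [3] studied this choice for the Fenna-Matthews-Olson (FMO) complex. For identical shifted parabolas, they showed that Boltzmann sampling calls for the Harmonic prefactor and Wigner sampling for the Standard one. They supported this model for FMO with two observations: the Harmonic spectral density is nearly independent of temperature, and the three-time correlator is small. The Harmonic prefactor remains the usual choice, also for anharmonic surfaces [4,5].

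Several routes lead beyond shifted parabolas. Frequency changes and Duschinsky rotations can be treated exactly when both Hessians are known [4,6], and independent anharmonic modes can be treated when their eigenstates are known [7]. Third-order cumulants have been extracted from trajectories with an approximate correction factor [4,8].

Among general trajectory methods, centroid and ring-polymer dynamics are inexact for nonlinear operators even on a harmonic surface [9]. Like classical dynamics, they underestimate overtone and combination bands [10]. The quantum thermal bath [11] restores zero-point amplitudes but omits the commutators of the noise. Linearized semiclassical methods are exact in the harmonic limit, but require the Wigner transform of the product of the gap and the Boltzmann operator [12]. Matsubara dynamics has a phase problem, which can be traded for unstable complex trajectories [13]. Closest in spirit to our approach is the restoration of operator ordering in truncated Wigner simulations through the response of trajectories to perturbations [14].

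In this work, we obtain the operator ordering from the cross-correlations of a few real, stationary trajectories. No normal modes, gap derivatives or band assignments are needed. The construction reduces to the Harmonic prefactor for shifted parabolas and extends it to arbitrary excited state surfaces. It also captures the leading effect of ground state anharmonicity at all temperatures. Our results are analytical, and we report no simulations.

We begin in Section II with the correlator for a general gap, and in Section III we establish the limits of *a posteriori* corrections. The new construction is derived for a harmonic ground state in Section IV and for an anharmonic one in Section V. Section VI treats higher order correlators and gives a test for linear coupling. We discuss the FMO complex in Section VII and conclude in Section VIII.

## II. The gap correlation function for a general excited state surface

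Let $\Delta(\mathbf Q)$ be the energy gap as a function of the mass-scaled nuclear coordinates, and let $\hat\rho\propto e^{-\beta\hat H_g}$. With the conventions of Ref. [3],

$$
\alpha(t)=\mathrm{tr}\{\hat\Delta(t)\hat\Delta(0)\hat\rho\},\qquad G(\omega)=\int_{-\infty}^{\infty} e^{i\omega t}\alpha(t)\,dt,\qquad J(\omega)=\frac{G(\omega)-G(-\omega)}2 . \tag{1}
$$

The spectral density is $J(\omega)/\pi$ for $\omega>0$, and the Harmonic approximation is $J\approx(\beta\hbar\omega/2)G^{\rm cl}$.

Except in Section V, we take $\hat H_g=\frac12\sum_{j=1}^F(\hat P_j^2+\Omega_j^2\hat Q_j^2)$. We define

$$
x_j=\frac{\beta\hbar\Omega_j}{2},\qquad \tau_j=\tanh x_j,\qquad \sigma_j^2=\frac{\hbar}{2\Omega_j}\coth x_j ,
$$

so that

$$
\langle\hat Q_j(t)\hat Q_j(0)\rangle=\sigma_j^2k_j(t),\qquad k_j(t)=\cos\Omega_jt-i\tau_j\sin\Omega_jt . \tag{2}
$$

We call a geometry *Wigner distributed* if its components are independent centered Gaussians with variances $\sigma_j^2$. We assume only that $\|\Delta\|^2\equiv\langle\Delta^2\rangle$ is finite in this distribution. The gap can then be expanded in orthonormal Hermite polynomials,

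$$
\Delta(\mathbf Q)=\sum_{\mathbf n}c_{\mathbf n}\prod_jh_{n_j}(Q_j/\sigma_j),\qquad V_n\equiv\sum_{n_1+\dots+n_F=n}c_{\mathbf n}^2 . \tag{3}
$$

For $n\ge1$, $V_n$ is the $n$-phonon part of the gap variance. Shifted parabolas correspond to $V_n=0$ for all $n\ge2$.

Let $\xi,\eta$ be jointly Gaussian standard variables with correlation $r$. Then

$$
\langle e^{a\eta-a^2/2}e^{b\xi-b^2/2}\rangle=e^{abr}.
$$

Comparing powers of $a$ and $b$ gives Mehler's formula, $\langle h_n(\eta)h_{n'}(\xi)\rangle=\delta_{nn'}r^n$ [15]. Now take two jointly Gaussian, Wigner distributed geometries, with correlation $r_j$ in mode $j$ and none between different modes. They satisfy

$$
\langle\Delta(\mathbf Y)\Delta(\mathbf X)\rangle=\sum_{\mathbf n}c_{\mathbf n}^2\prod_jr_j^{\,n_j}. \tag{4}
$$

By the Baker-Campbell-Hausdorff formula, the same generating function holds for the ordered operators $\hat Q_j(t)/\sigma_j$ and $\hat Q_j(0)/\sigma_j$, with $r$ replaced by $k_j(t)$. Hence

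$$
\alpha(t)=\sum_{\mathbf n}c_{\mathbf n}^2\prod_jk_j(t)^{n_j}. \tag{5}
$$

Both formulas extend from polynomials to all square-integrable gaps by the Cauchy-Schwarz inequality. The expansion (3) serves only in the proofs and never has to be computed.

## III. Limits of a posteriori corrections

### A. A change of curvature

Consider one mode with $\Delta=Q+\epsilon Q^2$. Equation (5) contains the term $2\epsilon^2\sigma^4k(t)^2$, which contributes $2\pi\epsilon^2\sigma^4\tanh x\;\delta(\omega-2\Omega)$ to $J$. A classical ensemble with position variance $v$ instead contributes $\pi\epsilon^2v^2\delta(\omega-2\Omega)$ to $G^{\rm cl}$.

Boltzmann sampling has $v=\sigma^2/(x\coth x)$ and uses the Harmonic prefactor $2x$ at this frequency. Wigner sampling has $v=\sigma^2$ and uses the Standard prefactor $\tanh2x$. For the overtone we therefore find

$$
\frac{J^{\rm harm}}{J}=\frac{1}{x\coth x},\qquad \frac{J^{\rm std}}{J}=\frac1{1+\tanh^2x}. \tag{6}
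$$

Both prescriptions fail at order $\epsilon^2$. Two-phonon factors of this kind are well known [2,10].

### B. Classical gap traces do not determine the spectral density

One might hope to repair such errors by using higher correlators or several temperatures. We now show that this is impossible in general.

Let $\Delta_1$ and $\Delta_2$ be any two linear gaps. Add $N$ further modes $q_k$ of frequency $\Omega$, and choose $T_{\max}$, $s_1$ and $s_2$ such that

$$
2k_BT_{\max}<s_1<s_2<\hbar\Omega/2 .
$$

Let $g(s)$ rise smoothly from 0 for $s\le s_1$ to 1 for $s\ge s_2$, and set

$$
\Delta=\Delta_1+g(s)\,(\Delta_2-\Delta_1),\qquad s=\frac{\Omega^2}{N}\sum_{k=1}^Nq_k^2 . \tag{7}
$$

Classically, $s(t)\le2E/N$ at all times, where $E$ is the conserved energy of the added modes. This energy is a sum of $N$ independent exponential variables with mean $k_BT$. Write $I(y)=y-1-\ln y$. For $T\le T_{\max}$, the Chernoff bound shows that $2E/N>s_1$ with probability at most $e^{-NI(s_1/2k_BT_{\max})}$. Otherwise $\Delta=\Delta_1$ along the entire trajectory.

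In the quantum state, $s$ is a $\chi^2_N$ variable multiplied by a constant of at least $\hbar\Omega/2N$. It is also independent of the original modes. The lower-tail Chernoff bound gives

$$
\|\Delta-\Delta_2\|^2\le\|\Delta_1-\Delta_2\|^2\,e^{-NI(2s_2/\hbar\Omega)/2}.
$$

The quantum correlators of $\Delta$ and $\Delta_2$ differ by at most $\|\Delta-\Delta_2\|(\|\Delta\|+\|\Delta_2\|)$, uniformly in time.

*Thus, up to errors exponentially small in $N$, a molecule can have the classical gap traces of one shifted-parabola model at all $T\le T_{\max}$, and the quantum correlator of any other.*

For $\Omega=1600\ {\rm cm^{-1}}$, any $T_{\max}$ below 575 K is allowed. The example is artificial, but it passes both diagnostics of Ref. [3]. A general method must therefore evaluate the gap at geometries which the classical trajectory does not visit.

## IV. Quantum correlators from filtered classical trajectories

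### A. Filtered trajectories

A filter $h(\omega)$ with $h(-\omega)=h(\omega)^*$ maps $e^{-i\omega t}$ to $h(\omega)e^{-i\omega t}$, and so maps real signals to real signals. We apply the same filter to every coordinate. It can therefore act directly on Cartesian displacements, without knowledge of the normal modes.

A Boltzmann trajectory has the form $Q_j(t)=\mathrm{Re}(a_je^{-i\Omega_jt})$. The amplitudes $a_j$ are independent complex Gaussians with $\langle a_j^2\rangle=0$ and $\langle|a_j|^2\rangle=2/\beta\Omega_j^2$. For two filters it follows that

$$
\langle (hQ_j)(t)\,(h'Q_j)(0)\rangle=\frac{1}{\beta\Omega_j^2}\,\mathrm{Re}\big[h(\Omega_j)h'(\Omega_j)^*e^{-i\Omega_jt}\big]. \tag{8}
$$

Let $\mathbf Q(t)$ and $\mathbf Q'(t)$ be independent Boltzmann trajectories. Put $x=\beta\hbar\omega/2$ and $f(\omega)=\sqrt{x\coth x}$. For a filter $m$ with $|m(\Omega_j)|\le1$, we define

$$
\mathbf X=f\,\mathbf Q,\qquad \mathbf Y=f\,m\,\mathbf Q+f\sqrt{1-|m|^2}\;\mathbf Q'. \tag{9}
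$$

By Eq. (8), each of these trajectories has mode covariances $\sigma_j^2\cos\Omega_jt$ and is Wigner distributed at every time. The correlation between $Y_j(t)$ and $X_j(0)$ is

$$
r_j(t)=\mathrm{Re}\big[m(\Omega_j)e^{-i\Omega_jt}\big]. \tag{10}
$$

The quantity to be simulated is the cross-correlator $\Phi(t)=\langle\Delta(\mathbf Y(t))\Delta(\mathbf X(0))\rangle$, which is given by Eq. (4).

### B. An ensemble for which the Schofield prefactor is exact

First choose $m=1/\cosh x$. Then

$$
r_j=\frac{e^{-i\Omega_jt}+e^{i\Omega_jt}}{2\cosh x_j},\qquad k_j=\frac{e^{x_j}e^{-i\Omega_jt}+e^{-x_j}e^{i\Omega_jt}}{2\cosh x_j}.
$$

When we multiply out Eqs. (4) and (5), corresponding terms of total frequency $\omega$ differ by exactly the factor $e^{\beta\hbar\omega/2}$. *For every square-integrable gap, we therefore have*

$$
G(\omega)=e^{\beta\hbar\omega/2}\int_{-\infty}^\infty e^{i\omega t}\,\Phi(t)\,dt . \tag{11}
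$$

This is Schofield's prefactor [16]. The pair $(\mathbf X,\mathbf Y)$ samples the coordinate distribution of the thermofield double state [17].

Equation (11) is useful at low frequencies. At $1600\ {\rm cm^{-1}}$ and 77 K, however, it multiplies statistical errors by $3\times10^6$. We next remove this amplification.

### C. Phase cycling

Choose $\tau\le1$ with $\tau\ge\max_j\tau_j$, and set $\sinh\gamma=\tau$. The value $\tau=1$ is always allowed. For a phase $\varphi$ we take

$$
m(\omega)=A+iB\tanh x,\qquad A=\frac{\cos\varphi}{\cosh\gamma},\qquad B=\frac{\sin\varphi}{\sinh\gamma}. \tag{12}
$$

For real $\varphi$ we have $|m(\Omega_j)|\le1$, so Eq. (9) defines a real trajectory $\mathbf Y_\varphi$. Equation (10) becomes

$$
r_j(t,\varphi)=A\cos\Omega_jt+B\,\tau_j\sin\Omega_jt. \tag{13}
$$

At the imaginary phase $\varphi=-i\gamma$ we have $A=1$ and $B=-i$. There $r_j$ equals the quantum function $k_j$, and Eq. (4) turns into Eq. (5).

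The continuation to this phase requires only a finite sum, because the $n$-phonon part of $\Phi(t,\varphi)$ is a trigonometric polynomial of degree at most $n$ in $\varphi$. Any trigonometric polynomial $P$ of degree at most $d$ is fixed by its values at $\varphi_l=2\pi l/(2d+1)$, with $l=-d,\dots,d$. Discrete Fourier inversion gives $P(-i\gamma)=\sum_lw_lP(\varphi_l)$, where

$$
w_l=\frac1{2d+1}\sum_{\nu=-d}^{d}e^{\nu\gamma-i\nu\varphi_l}. \tag{14}
$$

We therefore define

$$
\boxed{\;\alpha_d(t)=\sum_{l=-d}^{d}w_l\,\big\langle\Delta(\mathbf Y_{\varphi_l}(t))\,\Delta(\mathbf X(0))\big\rangle .\;} \tag{15}
$$

We borrow the name phase cycling from magnetic resonance [18]. Exchanging $\mathbf X$ and $\mathbf Y$ reverses the sign of $B$, so $\Phi(t,-\varphi)=\Phi(-t,\varphi)$. Only $\mathbf X$ and the $d+1$ partners with $l\ge0$ are needed.

All terms with $n\le d$ are reproduced exactly. To bound the others, note that $r_j$ and $k_j$ are combinations of $e^{\pm i\Omega_jt}$ whose coefficients have absolute sum at most one. The $n$-phonon part of $\Phi$, and that of $\alpha$, therefore has total absolute spectral weight at most $V_n$. With $\Lambda_d=\sum_l|w_l|$ and $G_d$ the transform of $\alpha_d$, we obtain

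$$
\sup_t|\alpha_d(t)-\alpha(t)|\le\frac1{2\pi}\int|G_d-G|\,d\omega\le(1+\Lambda_d)\sum_{n>d}V_n . \tag{16}
$$

*Thus $d+2$ real gap traces give the exact complex quantum correlator for every polynomial gap of degree at most $d$, at all times and temperatures. For any other square-integrable gap, the error obeys Eq. (16).*

For a linear gap, the procedure multiplies $G^{\rm cl}$ by

$$
f^2(1+\tanh x)=\frac{\beta\hbar\omega}{1-e^{-\beta\hbar\omega}},
$$

which is the Harmonic prefactor. The case $d=2$ covers arbitrary frequency changes and Duschinsky rotations.

For an exponential term in the gap, the Hermite generating function gives $V_n\propto b^n/n!$ with a constant $b$. Since $\Lambda_d$ grows only exponentially, as shown next, the error for Morse-type excited surfaces decreases faster than any exponential in $d$.

### D. Statistical error and optimality

The Cauchy-Schwarz inequality and Parseval's identity applied to Eq. (14) give

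$$
\Lambda_d^2\le\sum_{\nu=-d}^de^{2\nu\gamma}=\frac{\sinh[(2d+1)\gamma]}{\sinh\gamma},\qquad\text{hence}\qquad \Lambda_d<1.1\,(1+\sqrt2)^d . \tag{17}
$$

Each product in Eq. (15) has mean square at most $\langle\Delta^4\rangle$. With $M$ independent samples, the root-mean-square statistical error of $\alpha_d(t)$ is therefore at most

$$
\Lambda_d\sqrt{\langle\Delta^4\rangle/M}.
$$

For a polynomial of degree $d$, Gaussian hypercontractivity gives $\langle\Delta^4\rangle^{1/2}\le3^d\langle\Delta^2\rangle$ [15]. The error relative to $\alpha(0)$ is then bounded independently of time, temperature and the number of modes.

One may ask whether another scheme could use much smaller weights. Consider any rule

$$
\alpha(t)=\sum_lw_l\langle\Delta(\mathbf Y_l)\Delta(\mathbf X_l)\rangle \tag{18}
$$

which is exact for all gaps of degree at most $d$. The weights and the random geometries must not depend on $\Delta$. Each geometry is Wigner distributed, but the joint distribution of a pair is arbitrary and need not be Gaussian. In the Appendix we show that, for $F\to\infty$ degenerate modes with $\tau_j=\tau$ and at $\Omega t=\pi/2$,

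$$
\sum_l|w_l|\ge(1-o(1))\sinh(d\gamma). \tag{19}
$$

The squared ratio of the first bound in Eq. (17) to this lower bound is

$$
2\coth\gamma\,\coth(d\gamma)+2+\frac1{\sinh^2(d\gamma)} ,
$$

which is largest at $d=1$. *In this class, the worst-case weight of phase cycling is therefore optimal for every $d$ to within a factor $\sqrt{4+3/\tau^2}$.* At low temperature this factor is $\sqrt7$.

## V. Anharmonic ground state surfaces

We now let $\hat H_g=\hat H_0+U(\hat{\mathbf R})$. Here $\hat H_0$ is harmonic, and $\mathbf R=\sum_j\mathbf e_jQ_j$ collects the finitely many coordinates on which $U$ and $\Delta$ depend. The modes of $\hat H_0$ are allowed to form a continuum, which describes damping by the environment. The freely evolving coordinates satisfy

$$
\langle\hat{\mathbf R}_0(t)\hat{\mathbf R}_0(0)^T\rangle=S(t)-iD(t), \tag{20}
$$

$$
S(t)=\sum_j\mathbf e_j\mathbf e_j^T\sigma_j^2\cos\Omega_jt,\qquad D(t)=\sum_j\mathbf e_j\mathbf e_j^T\sigma_j^2\tau_j\sin\Omega_jt .
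$$

We assume that $S(0)$ is finite. We also assume that the response function, $\chi(t)=2D(t)/\hbar$ for $t>0$, is integrable.

As usual for a damped system, we represent thermal equilibrium by the stationary solution of the quantum Langevin equation [19]. In integral form it reads

$$
\hat{\mathbf R}(t)=\hat{\mathbf R}_0(t)-\int_{-\infty}^t\chi(t-s)\,\nabla U(\hat{\mathbf R}(s))\,ds . \tag{21}
$$

We order the anharmonicities as in vibrational perturbation theory,

$$
U=\epsilon U^{(3)}+\epsilon^2U^{(4)}+\dots,\qquad \Delta=\Delta^{(1)}+\epsilon\Delta^{(2)}+\epsilon^2\Delta^{(3)}+\dots, \tag{22}
$$

where the superscript is the degree of a homogeneous polynomial. No expansion in $\beta\hbar\Omega$ is made.

### A. Classical equations of motion

We define real trajectories $\mathbf R_X$ and $\mathbf R_Y$ by Eq. (21), with $\hat{\mathbf R}_0$ replaced by $\sum_j\mathbf e_jX_j$ and $\sum_j\mathbf e_jY_j$ respectively.

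The free motion is the convolution of $\chi$ with the random force, and filters commute with this convolution. In practice, one therefore runs Langevin dynamics on the full anharmonic surface and applies the filters (9) and (12) *to the random forces*. The run $\mathbf R_X$ alone is a quantum thermal bath simulation [11].

By Eq. (13), each of the two driving processes has covariance $S$, and their cross-covariance is $AS+BD$. We define $\alpha_d$ by Eq. (15), with the gaps evaluated along $\mathbf R_Y$ and $\mathbf R_X$.

### B. Comparison with the quantum correlator

The components of $\hat{\mathbf R}$ commute at equal times. Each Taylor term of $\nabla U$ and $\Delta$ can thus be written as a totally symmetric tensor contracted with $\hat{\mathbf R}\otimes\dots\otimes\hat{\mathbf R}$. Iterating Eq. (21) in this form gives

$$
\hat\Delta(t)=\sum_{k\ge0}\epsilon^k\,\hat\Theta_k(t).
$$

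By induction on $k$, $\hat\Theta_k$ is a finite sum of ordered products of $k+1$ components of $\hat{\mathbf R}_0$, integrated against products of $\chi$. Because the tensors are symmetric, this sum is unchanged if the order of the factors in every product is reversed. The classical equations give the same expressions in commuting variables. All averages of these terms are finite, since $\chi$ is integrable and $S$ and $D$ are bounded.

We evaluate $\langle\hat\Theta_k(t)\hat\Theta_{k'}(0)\rangle$ for $k+k'\le3$ with Wick's theorem. Let $n$ be the number of contractions which join the two factors. The terms with $n=0$ form the product of the means, which we subtract.

For $n\ge1$, the number of contractions internal to $\hat\Theta_k$ is $(k+1-n)/2\le3/2$, so there is at most one. Reversing the products in $\hat\Theta_k$ changes this contraction from $S-iD$ to $S+iD$ and leaves all the others as they are. Since $\hat\Theta_k$ is invariant under the reversal, its internal contraction may be replaced by $S$. The same argument applies to $\hat\Theta_{k'}$.

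The quantum average is therefore the Wick sum with $S$ on the internal contractions and $S-iD$ on the joining ones. The classical average is the same sum with $S$ and $AS+BD$. The two coincide at $\varphi=-i\gamma$.

Finally, $n\le\min(k,k')+1\le2$. Each classical term thus has degree at most two in $\varphi$, and Eq. (14) continues it exactly for $d\ge2$.

*With the means subtracted, the perturbation series of the two correlators therefore satisfy, at every time and temperature,*

$$
\alpha_2(t)-\alpha(t)=O(\epsilon^4). \tag{23}
$$

The same order holds for the Schofield pair of Section IV B. In that case each joining contraction of frequency $\omega'$ differs from the quantum one by $e^{\beta\hbar\omega'/2}$, and by stationarity these frequencies add up to $\omega$.

The terms of order $\epsilon^2$ contain the leading overtone, combination and difference bands. They also contain the leading anharmonic shifts and linewidths. All of them are obtained with their correct quantum weights.

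Equation (23) is an order-by-order statement, and we do not bound the remainder, which can be large for weak damping. The argument stops at order $\epsilon^4$ for any $d$, because two internal contractions can then occur in one factor. Table I compares the prescriptions.

**Table I.** Range of validity of the prescriptions.

| Method | Gap traces | Exact for a harmonic ground state if the gap is | Error for anharmonic surfaces |
|---|---|---|---|
| Harmonic, Boltzmann sampling [3] | 1 | linear | $O(\epsilon^2)$ |
| Standard, Wigner sampling [3] or quantum thermal bath | 1 | linear | $O(\epsilon^2)$ |
| Schofield pair, Eq. (11) | 2 | square-integrable | $O(\epsilon^4)$ |
| Phase cycling, Eq. (15) | $d+2$ | of degree $\le d$ | $O(\epsilon^4)$ for $d\ge2$ |

## VI. Higher order correlators and a test for linear coupling

In this section we return to a harmonic ground state.

### A. Multi-time correlators

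Consider $\langle\hat\Delta_1(t_1)\cdots\hat\Delta_p(t_p)\rangle$ for polynomials $\Delta_a$ of degree at most $d$. These may be the gaps of different chromophores.

In Eq. (12) we now set $\sinh\gamma=p-1$, so that $|m|\le1/(p-1)$. Let $W(\omega)$ be the $p\times p$ Hermitian matrix with unit diagonal and $W_{ab}=m(\omega)$ for $a<b$. It is diagonally dominant and hence positive semidefinite. We can thus write $W=LL^\dagger$ with $L(-\omega)=L(\omega)^*$. From $p$ independent Boltzmann trajectories we form

$$
\mathbf Y_a=f\sum_bL_{ab}\,\mathbf Q^{(b)} .
$$

By Eq. (8), each $\mathbf Y_a$ is Wigner distributed. For $a<b$, the mode correlations of $\mathbf Y_a(t_a)$ and $\mathbf Y_b(t_b)$ are $r_j(t_a-t_b,\varphi)$.

The classical and quantum Wick sums have the same internal contractions $\sigma_j^2$, and their joining contractions agree at $\varphi=-i\gamma$. There are at most $d'=\lfloor pd/2\rfloor$ joining contractions. *With the weights and phases of order $d'$, we therefore have exactly*

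$$
\langle\hat\Delta_1(t_1)\cdots\hat\Delta_p(t_p)\rangle=\sum_{l=-d'}^{d'}w_l\Big\langle\prod_{a=1}^p\Delta_a(\mathbf Y_a(t_a))\Big\rangle_{\varphi_l}. \tag{24}
$$

For $p=3$, this supplies the input of the third-order cumulant expansion without the approximate correction factor of Refs. [4,8].

### B. A computable error bound

The tail in Eq. (16) can be determined from static averages. For independent Wigner distributed geometries $\mathbf X$ and $\mathbf X'$, Eq. (4) gives

$$
K(r)\equiv\big\langle\Delta(\mathbf X)\,\Delta\big(r\mathbf X+\sqrt{1-r^2}\,\mathbf X'\big)\big\rangle=\sum_nV_nr^n .
$$

Define $b_i$ by $\prod_{k=0}^d(1-2^ky)=\sum_{i=0}^{d+1}b_iy^i$, and set

$$
\mathcal E_d=\sum_{i=0}^{d+1}b_iK(2^{-i})=\sum_nV_n\prod_{k=0}^d(1-2^{k-n}). \tag{25}
$$

The last product vanishes for $n\le d$. For $n>d$ it lies between $\prod_{i\ge1}(1-2^{-i})>0.288$ and 1. Hence

$$
\mathcal E_d\le\sum_{n>d}V_n\le3.5\,\mathcal E_d,\qquad \sup_t|\alpha_d(t)-\alpha(t)|\le3.5\,(1+\Lambda_d)\,\mathcal E_d . \tag{26}
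$$

*In particular, the coupling is linear if and only if*

$$
\mathcal E_1=K(1)-3K(\tfrac12)+2K(\tfrac14)=0 .
$$

By Section III B, no test based on the classical gap traces alone can be reliable for all gaps.

## VII. Implications for the FMO complex

Equation (6) shows the scale of the effect at the temperatures studied in Ref. [3]. The overtone of a $250\ {\rm cm^{-1}}$ mode lies at the edge of the range relevant for energy transfer. The Harmonic prefactor underestimates it by a factor of 1.1 at 300 K and 2.4 at 77 K. For a $1600\ {\rm cm^{-1}}$ mode, the factors are 3.8 and 15. These factors apply only to the two-phonon part of the spectral density, whose size in FMO we have not determined.

A calculation with $d=2$ and $\tau=1$ requires one reference run and three partner runs, at $\varphi=0$, $2\pi/5$ and $4\pi/5$. The weights from Eq. (14) are

$$
w_0\approx1.966,\qquad w_{\pm1}\approx-0.596\mp1.045\,i,\qquad w_{\pm2}\approx0.113\pm0.841\,i .
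$$

They are the same for every site and temperature. They give $\Lambda_2\approx6.1$, so errors in the individual cross-correlators are amplified by at most this factor.

Two practical points remain. The friction of the Langevin thermostat is part of the quantum model in Eq. (21), so it contributes to the linewidths. In addition, our formulas concern ensemble averages and ideal filters, and the effects of finite trajectory length would have to be checked numerically.

## VIII. Conclusions

We have extended the connection between classical ground state trajectories and quantum spectral densities beyond shifted parabolas. Such an extension cannot in general be a correction of the classical gap trace, since nearly indistinguishable traces can belong to arbitrarily different quantum baths. It becomes possible when the correction is applied to the trajectories before the gap is evaluated.

For a harmonic ground state, phase cycling gives all correlators of a polynomial gap exactly. The two-time correlator is obtained with nearly optimal weights, and with a computable error bound for any other gap. For damped anharmonic ground states, four real trajectories remove the whole second-order error of the Harmonic prefactor at any temperature. Strong ground state anharmonicity lies outside these results, and the practical efficiency for a protein remains to be tested.

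## Appendix: Lower bound on the weights

Here we derive Eq. (19). The argument reduces the problem to the classical growth of Chebyshev polynomials away from $[-1,1]$. The choice in Eq. (12) is likewise related to the extremal ellipses for polynomial growth outside a real disk [20].

For degenerate modes at $\Omega t=\pi/2$, we have $k_j=-i\tau$. For the pair $l$ in Eq. (18), put $\boldsymbol\xi=\mathbf X_l/\sigma$, $\boldsymbol\eta=\mathbf Y_l/\sigma$, $u_j=\xi_j\eta_j$ and $y=F^{-1}\sum_ju_j$.

Apply the rule to $\Delta=Q_{j_1}\cdots Q_{j_n}/\sigma^n$, with distinct indices and $0\le n\le d$. By Eq. (5),

$$
\sum_lw_l\langle u_{j_1}\cdots u_{j_n}\rangle_l=(-i\tau)^n. \tag{A1}
$$

The moment $\langle y^n\rangle_l$ is the average of $\langle u_{j_1}\cdots u_{j_n}\rangle_l$ over all index tuples. A fraction of at most $n^2/2F$ of the tuples contain a repeated index. By Hölder's inequality, every term is bounded in magnitude by $(2n-1)!!$. The average over distinct tuples therefore differs from $\langle y^n\rangle_l$ by at most $n^2(2n-1)!!/F$, whatever the joint distribution.

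Combining Eqs. (A1) with the coefficients of the Chebyshev polynomial $T_d$, we find

$$
|T_d(-i\tau)|\le\sum_l|w_l|\,\big[\langle|T_d(y)|\rangle_l+O(1/F)\big], \tag{A2}
$$

where the implied constant depends only on $d$.

Let $z_\xi=\max(1,|\boldsymbol\xi|^2/F)$, and define $z_\eta$ in the same way. Then $|y|\le\max(z_\xi,z_\eta)$. Since $|T_d|\le1$ on $[-1,1]$ and $|T_d(y)|$ increases with $|y|$ outside this interval,

$$
|T_d(y)|\le1+[T_d(z_\xi)-1]+[T_d(z_\eta)-1].
$$

The averages of the two brackets depend only on the Gaussian marginals. They vanish as $F\to\infty$, because $|\boldsymbol\xi|^2/F$ converges to 1 in every $L^p$ with finite $p$.

Finally, $|T_d(-i\sinh\gamma)|$ equals $\cosh(d\gamma)$ for even $d$ and $\sinh(d\gamma)$ for odd $d$. Inserting these facts into Eq. (A2) proves Eq. (19).
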